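\documentstyle[aps]{revtex}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\begin{document}
\title{No Quasi-long-range Order down to the Mean-field Threshold of the Random-field $O(N)$ Model in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in a large dimension $D$, ground-state correlations of the random-field $O(N)$ model decay exponentially whenever mean-field theory predicts a paramagnet. The result covers isotropic fields with a bounded, rapidly decaying density at $N\ge3$, and Gaussian and other decreasing densities in the XY model. The threshold is sharp: below it, correlations survive over distances that diverge with $D$. For the XY model with a constant field amplitude, we lower the known condition $H>2(1+\sqrt2)DJ$ to $H>2\sqrt2DJ$ in every dimension, and to $H>2DJ$ as $D\to\infty$.
\end{abstract}

Point disorder destroys the translational order of an Abrikosov lattice \cite{Larkin}. Weak disorder is believed to produce a Bragg glass with quasi-long-range order (QLRO), while strong disorder should create dislocations and leave only short-range order (SRO) \cite{GL}. The minimal description of these phases is the random-field XY model, in which the angle of a spin represents the displacement of the vortices.

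Few facts about this model and its $O(N)$ generalization are rigorous. Long-range order is absent at $D\le4$ \cite{AW}, and the spatially averaged magnetization obeys power-law bounds at $D\le3$ \cite{DHP}. SRO at strong disorder is well established for Ising spins \cite{CJN}. For continuous spins, the best result known to us is due to Feldman \cite{Feldman}, who proved SRO in the ground state when the field amplitude exceeds $2(1+\sqrt2)DJ$. His argument needs the field to dominate the exchange at every site. It therefore excludes Gaussian disorder and stops far from the transition found in mean-field theory \cite{MF}. Here we close this gap at large $D$.

The Hamiltonian is
\be
{\cal H}=-J\sum_{\langle xy\rangle}S_x\cdot S_y-\sum_x h_x\cdot S_x ,
\ee
where $S_x$ are unit vectors with $N\ge2$ components on the $D$-dimensional cubic lattice. The fields $h_x$ are independent, identically distributed and isotropic. We study the ground-state correlation function
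\be
G({\bf r})=\langle S_0\cdot S_{\bf r}\rangle ,
\ee
where the brackets denote the disorder average. Distances, including $r=|{\bf r}|$, are measured along lattice bonds. The system is a periodic cube, and our bounds hold uniformly once it is large enough. The distribution of $h/2DJ$ is kept fixed as $D$ grows. Mean-field theory makes the paramagnet unstable when the parameter
\be
\lambda_0=2DJ\,\frac{N-1}{N}\,\Big\langle\frac1{|h|}\Big\rangle
\ee
exceeds one.

{\it Theorem.} In (a) and (b), let $h/2DJ$ have a density $\rho(h)\le{\rm const}\,(1+|h|)^{-2N-1}$.

(a) Let $\lambda_0<1$. If $N=2$, assume also that $\rho$ is nonincreasing in $|h|$, or else that $\lambda_0<1/2$. Then there are positive constants $C,c,A,D_0$, depending only on $N$ and $\rho$, such that for $D\ge D_0$
\be\label{main}
|G({\bf r})|\le Ce^{-cr}+\exp(-D^2-r/D^A).
\ee

(b) Let $\lambda_0>1$. Then there is a $c>0$, independent of $D$, such that $G(e_1+\dots+e_n)\ge c$ for $1\le n\le cD^{1/8}$. Here $e_i$ are the lattice basis vectors.

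(c) Let $N=2$ and $|h_x|=H$. Then $G$ decays exponentially in every dimension if
\be\label{allD}
H^2>(2DJ)^2+(2D-1)^2J^2 .
\ee
If $H/2DJ$ is any fixed number above one, Eq. (\ref{main}) holds for all large $D$.

Thus $\lambda_0=1$ is the exact limit of validity of Eq. (\ref{main}) for $N\ge3$, and for decreasing densities at $N=2$. For XY spins in a Gaussian field with variance $\Delta^2$ per component, this limit is $\Delta=\sqrt{\pi/2}\,DJ$. For Heisenberg spins with amplitudes narrowly spread around $H$, it approaches $H=4DJ/3$, compared with $4.83DJ$ in Ref. \cite{Feldman}. At $D=3$, Eq. (\ref{allD}) replaces $H>14.5J$ by $H>\sqrt{61}J\approx7.8J$.

Like Feldman, we show that a spin hardly depends on distant fields. Two new ingredients are needed. First, near the threshold the local Weiss field can vanish, and a tiny perturbation can then flip a spin. We control such sites by averaging over their own field and freezing one spin component. This step is modeled on the single-site averaging of localization theory \cite{AM} and on self-avoiding-walk expansions for discrete spins \cite{Weitz}. Second, the sharp constant requires cancellations between different paths. They occur because lattice steps commute: a site $n$ steps away is shared by $n$ predecessors and cannot adapt to all of them.

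We use two standard inequalities \cite{prob}. If a function of independent variables changes by at most $c_i$ when the $i$th variable changes, it exceeds its mean by $t$ with probability at most $\exp(-2t^2/\sum c_i^2)$ (McDiarmid). Next, let $\phi_z(h,b)$ be Lipschitz in the vector $b$ with constant $\Lambda_z(h)$. Symmetrization and the Sudakov--Fernique inequality give, for any fixed bounded set ${\cal B}$,
\be\label{SF}
\Big\langle\sup_{b\in{\cal B}}\sum_z\big[\phi_z(h_z,b_z)-\langle\phi_z(h_z,b_z)\rangle\big]\Big\rangle
\le\sqrt{2\pi}\,\Big\langle\sup_{b\in{\cal B}}\sum_z\Lambda_z(h_z)\,\xi_z\cdot b_z\Big\rangle ,
\ee
where $\xi_z$ are independent standard Gaussian vectors.

From now on $2DJ=1$, and $P$ denotes the average over the $2D$ nearest neighbors. The ground state maximizes
\be
{\cal E}=\sum_xS_x\cdot(h_x+b_x/2),\qquad b=PS,\qquad |b_x|\le1 .
\ee
Every spin is in equilibrium, $S_x=\widehat{h_x+b_x}$, where $\hat w=w/|w|$ and $\hat0$ may be any vector of the unit ball. The maximum of ${\cal E}$ is convex in the fields and has $S$ as a subgradient. Hence spin components whose conjugate fields have a density are almost surely unique. Define
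\be
f(h,b)=\widehat{h+b}-\hat h,\qquad \chi(w)=(1-\hat w\hat w^T)/|w| .
\ee
Then $|f|\le2\min(1,|b|/|h|)$, and $\chi\ge0$ is the Jacobian matrix of $\hat w$.

The strength of the disorder enters the proof of Eq. (\ref{main}) only through the inequality
\be\label{resp}
\big\langle[e\cdot f(h,b)]_+\big\rangle\le\lambda|b|,\qquad\lambda<1,
\ee
for all $b$ and all unit vectors $e$, where $[t]_+=\max(t,0)$. To verify it, write $f=\int_0^1\chi(h+tb)b\,dt$. By the Cauchy--Schwarz inequality, we may take $\lambda=\sup_{e,b}\langle e\cdot\chi(h+b)e\rangle$. The last average is the second derivative of $\langle|h+b|\rangle$ along $e$. Since $|w|$ is proportional to the integral of $|u\cdot w|$ over unit vectors $u$, this derivative is proportional to $\int(u\cdot e)^2\rho_1(u\cdot b)du$, where $\rho_1$ is the density of one field component. At $N\ge3$, $\rho_1$ is largest at zero, because this is true for the uniform distribution on a sphere. The same holds at $N=2$ for a nonincreasing $\rho$. The supremum is then attained at $b=0$ and equals $\lambda_0$.

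For an arbitrary distribution at $N=2$, fix the amplitude and put $t=|b|/|h|$. If $t\ge1$, then $[e\cdot f]_+\le1-e\cdot\hat h$, whose average is $1\le t$. If $t<1$, then $|f|\le|{\rm Im}\ln(1+te^{i\phi})|$ with a uniform angle $\phi$. The mean square of this bound is $\sum_nt^{2n}/2n^2<t^2$. Thus Eq. (\ref{resp}) holds with $\lambda=\langle1/|h|\rangle=2\lambda_0$.

Now take two copies of the system, whose fields coincide within distance $L'$ of the origin and are independent elsewhere. We mark the second copy by a tilde and put
\be
v=S-\tilde S,\qquad d=Pv=b-\tilde b .
\ee
The quantity $\langle|v_0|\rangle$ bounds the mean distance between $S_0$ and its conditional average, given the fields in the common ball. For $r>2L'$, such conditional averages at $0$ and ${\bf r}$ are independent, and they have zero mean by isotropy. Therefore
\be\label{Gv}
|G({\bf r})|\le2\langle|v_0|\rangle .
\ee
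Below, the fields outside the common ball are held fixed.

To {\it freeze} a coordinate $c$ of a spin means to give it the same value in both copies. Let $t$ be a coordinate of the field at that site, coupled to $c$ by a term $\psi(t,c)$. The maximal energies of the copies have the form $F(t)=\max_c[\psi(t,c)+W(c)]$ and $\tilde F(t)=\max_c[\psi(t,c)+\tilde W(c)]$. Let $c_\tau(t)$ be a maximizer for the interpolation $\tau W+(1-\tau)\tilde W$. Then $F-\tilde F=\int_0^1(W-\tilde W)(c_\tau(t))d\tau$. If $\partial_t\partial_c\psi>0$ in the relevant region, $c_\tau$ is nondecreasing in $t$. Comparing total variations, we obtain
\be\label{var}
\int|F'-\tilde F'|\,dt\le\int|W'-\tilde W'|\,dc .
\ee
No continuity of the ground state is needed here.

This already proves the first claim of (c). Let $t$ and $c$ be the angles of $h_z$ and $S_z$, so that $\psi=H\cos(c-t)$ with $H>1$. Each interpolated $W$ is the restriction to the circle of a function of $S_z$ with Lipschitz constant one. A maximizer thus has $H|\sin(c-t)|\le1$. It also has $\cos(c-t)>0$, since otherwise reversing the spin component along the field would increase the energy. Hence $c_\tau$ is monotone and makes one turn when $t$ does. The derivative $F'=H\sin(c-t)$ determines the spin, and $|F'-\tilde F'|\ge\sqrt{H^2-1}\,|v_z|$. Also $|W'-\tilde W'|\le|d_z|$, with $d_z$ evaluated at the frozen value $c$. Eq. (\ref{var}) gives
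\be\label{xy}
\langle|v_z|\rangle\le(H^2-1)^{-1/2}\sup_c\langle|d_z|\rangle_{z\ {\rm frozen}} ,
\ee
whatever other spins are frozen. Since $|d_z|\le(P|v|)_z$ and $v=0$ at frozen sites, iteration produces only self-avoiding walks. Thus
\be
\langle|v_0|\rangle\le4\left(\frac{2D-1}{2D\sqrt{H^2-1}}\right)^{L'} ,
\ee
which decays exponentially under condition (\ref{allD}).

We turn to (a). Since ${\cal E}$ is linear in each spin, we may let the spins range over the unit ball without changing the ground state. Some spins will instead be confined to a {\it cap} $\{|S|=1,\ S_N\ge a\}$, with $a\ge1/2$, in a frame that depends on the site. The component $S_N$ of a capped spin is never frozen.

{\it Lemma 1.} Let the spin at $z$ range over the ball or a cap, possibly with some Cartesian components frozen. Suppose that the remaining components of $h_z$ are independent of the other fields and have a density at most $M\prod_ig(h_{z,i})$, where $g\le\gamma$ is a probability density. Then
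\be\label{L1}
\langle|v_z|\rangle\le\kappa\sup\langle|d_z|\rangle,\qquad\kappa=8N\gamma M .
\ee
The supremum is over pairs of copies in which one more component at $z$ is frozen and the remaining components of $h_z$ have the density $\prod g$. If nothing is left to freeze, $v_z=0$.

To prove this, apply Eq. (\ref{var}) with $t=h_{z,i}$, $c=S_{z,i}$ and $\psi=tc$. Then $F'-\tilde F'=v_{z,i}$. Let $s=\sqrt{s_0^2-c^2}$ be the length available to the other unfrozen components, and let $w$ be the projection of $h_z+b_z$ onto them. For the ball, their maximal contribution to the energy is $s|w|$.

For the cap, write $w=(w_\perp,w_N)$. The maximal contribution is $s|w|$ if $sw_N\ge a|w|$, and $aw_N+\sqrt{s^2-a^2}\,|w_\perp|$ otherwise. Its derivative with respect to $s$ is
$$
\max\Big\{\sqrt{|w_\perp|^2+[w_N]_+^2},\ s|w_\perp|/\sqrt{s^2-a^2}\Big\}.
$$
If only $S_N$ remains, the contribution is simply $sw_N$.

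In every case the $s$-derivative is Lipschitz in $w$ with constant $s/\sqrt{s^2-a^2}$, where $a=0$ for the ball. For almost every $c$, $W'(c)$ equals $b_{z,i}$ minus $c/s$ times this derivative, evaluated in the frozen ground state. Hence
\be
|W'-\tilde W'|\le\Big(1+\frac{|c|}{\sqrt{s_0^2-a^2-c^2}}\Big)|d_z| .
\ee
The integral of the prefactor over $c$ is at most 4. Finally, $|v_z|\le2\sum_i|v_{z,i}|$, summed over the components that can be frozen. Averaging over the fields gives Eq. (\ref{L1}).

Next we extract the cancellations between paths. Fix a site $x$. Let $V_n$ be the set of sites reached from $x$ by unit steps along $n$ different axes. A site of $V_n$ has $2(D-n)$ neighbors in $V_{n+1}$, its {\it successors}, and $n$ neighbors in $V_{n-1}$, its {\it predecessors}. Let $T$ be the average over successors. With respect to the uniform probability measures on the sets $V_n$, its adjoint $T^*$ is the average over predecessors. On bounded functions, $T-P=O(n/D)$.

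{\it Lemma 2.} There are constants $C_0$ and $\mu<1$, depending only on the distribution, with the following property. Fix $\varepsilon,\zeta>0$ and a depth $k$. For large $D$, with probability at least $1-e^{-cD}$, where $c=c(\varepsilon,\zeta,k)>0$, the fields on $V_1,\dots,V_k$ are such that
\be\label{L2}
|\beta_x|\le C_0\big(\mu^k\max_{V_k}|\beta|+\eta\big)+\zeta
\ee
for all $\eta\ge0$ and all vector functions $\beta,u$ satisfying three conditions:

(i) $|\beta|\le2$ on $V_0,\dots,V_k$;

(ii) $|\beta-Tu|\le\eta$ on $V_0,\dots,V_{k-1}$;

(iii) at each site of $V_1,\dots,V_k$, either $u_z=0$, or $|h_z|\ge\varepsilon$ and $u_z=f(h_z,\beta_z)$.

In the proof, $C$ depends only on the distribution. Write $\|\cdot\|_n$ for the $L^3$ norm on $V_n$ and $(\cdot,\cdot)$ for the scalar product. Put $\ell_z=1/|h_z|$ if $|h_z|\ge\varepsilon$, and $\ell_z=0$ otherwise. The average $\langle|h|^{-3/2}\rangle$ is finite and $\ell$ is bounded. So, except with a probability exponentially small in $D$, we have $T\ell^{3/2}\le C$ throughout $V_0,\dots,V_{k-1}$. Since $|u|\le2\ell|\beta|$, H\"older's inequality gives
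\be\label{crude}
\|\beta\|_{n-1}\le C\|\beta\|_n+\eta .
\ee
Choose $\theta\in(0,1)$ with $\lambda_1=(1+\theta)\lambda<1$. We claim that, for any fixed $\zeta'>0$ and $1\le n<k$,
\be\label{sharp}
\|\beta\|_{n-1}\le\lambda_1\|\beta\|_n+Cn^{-1/3}\|\beta\|_{n+1}+C(\eta+\zeta') .
\ee

The function $f$ is discontinuous, so we first replace it by a Lipschitz majorant. For $|h|\ge\varepsilon$ let
\be
\varphi_e(h,b)=\Big[\int_0^1e\cdot f(h,b+t\theta|b|e)\,dt\Big]_+ ,
\ee
and let $\varphi_e=0$ otherwise. The map $w\to\hat w$ is monotone, so $e\cdot u_z\le\varphi_e(h_z,\beta_z)$. Clearly $\varphi_e\le2$, and Eq. (\ref{resp}) gives $\langle\varphi_e(h,b)\rangle\le\lambda_1|b|$. The integral equals $[\Psi(b+\theta|b|e)-\Psi(b)]/\theta|b|$, where $\Psi(b)=|h+b|-\hat h\cdot b$ has gradient $f$. Since $|f|\le2|b|/|h|$, differentiation shows that $\varphi_e$ is Lipschitz in $b$ with constant $C\ell$.

Take a vector function $w$ on $V_{n-1}$ with $L^{3/2}$ norm at most one. Write $T^*w=\alpha e$, with $\alpha_z\ge0$ and $|e_z|=1$. Using (ii) and $(\alpha,\ell)\le(|w|,T\ell)\le C$, we find
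\be\label{dual}
(w,Tu)\le\big(\alpha,\varphi_e(h,Tu)\big)+C\eta\le\lambda_1\|Tu\|_n+Z+C\eta .
\ee
Here $Z$ is the supremum of $(\alpha,\varphi_e(h,b)-\langle\varphi_e(h,b)\rangle)$ over all $b=T(\ell y)$ with $\|y\|_{n+1}\le\sigma$, and $\sigma$ is any number not less than $2\|\beta\|_{n+1}$.

This set of functions $b$ depends only on the fields in $V_{n+1}$. Condition on those fields. Eq. (\ref{SF}) bounds $\langle Z\rangle$ by $C\sigma$ times the mean $L^{3/2}$ norm of $\ell\,T^*(\alpha\ell\xi)$. At a site of $V_{n+1}$, the vector $T^*(\alpha\ell\xi)$ is an average of $n+1$ independent Gaussian vectors. Its moment of order $3/2$ with respect to $\xi$ is therefore at most
$$
C(n+1)^{-3/2}\Big(\sum\alpha_z^2\ell_z^2\Big)^{3/4}\le Cn^{-1/2}\,T^*\big[(\alpha\ell)^{3/2}\big],
$$
where the sum runs over its predecessors. Consequently,
\be
\langle Z\rangle\le C\sigma\Big[n^{-1/2}\big(T\ell^{3/2},\alpha^{3/2}\langle\ell^{3/2}\rangle\big)\Big]^{2/3}\le C\sigma n^{-1/3}.
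\ee

It remains to make this bound uniform in $w$. We may assume $\|Tu\|_{n-1}\ge\zeta'$. The function $w=|Tu|\,Tu/\|Tu\|_{n-1}^2$, for which $(w,Tu)=\|Tu\|_{n-1}$, is then bounded by $4/\zeta'^2$. Round its components toward zero, and round $\sigma$ upward, to multiples of $\zeta'$. This costs $C\zeta'$ and leaves $\exp O(|V_{n-1}|)$ possibilities. For each of them, McDiarmid's inequality bounds the probability of $Z>\langle Z\rangle+\zeta'$ by $\exp(-c|V_n|)$. Since $|V_n|/|V_{n-1}|$ is of order $D$, all these events can be excluded together. Eq. (\ref{sharp}) now follows from Eq. (\ref{dual}) and (ii).

Choose $\mu\in(\lambda_1,1)$ and $n_0$ with $\lambda_1\mu+Cn_0^{-1/3}\le\mu^2$. Downward induction, started with Eq. (\ref{crude}) and continued with Eq. (\ref{sharp}), gives $\|\beta\|_n\le C'(\mu^{k-n}\|\beta\|_k+\eta+\zeta')$ for $n\ge n_0$. The remaining levels, at most $n_0$ of them, are crossed with Eq. (\ref{crude}). Taking $\zeta'$ small proves Lemma 2.

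The two lemmas use the disorder in different ways, so we split it into a coarse and a fine part. Fix $k$ with $NC_0\mu^k\le1/8$. Then take a small $\varepsilon$, an integer $R\ge k$ with $\mu^R\le\varepsilon^2$, and $\omega=\varepsilon^{2k+3}$. From here on, $C$ may depend on $k$ but not on $\varepsilon$, and $D$ is taken large last.

Divide the space of field values into finitely many cells. Two {\it exceptional} cells are $|h|<\varepsilon$ and $|h|>\varepsilon^{-2}$. The other, {\it regular}, cells have diameter at most $\omega$. The cell containing $h_z$ is the {\it label} of $z$. Given the labels, the fields are still independent. In each regular cell choose a point $h^0$, and put $\ell^0_z=1/|h^0_z|$ and $\chi_z=\chi(h_z^0)$. At exceptional sites put $\ell^0_z=0$.

Lemma 1 applies to the conditional distribution in any cell of probability $p>0$. For the cell $|h|<\varepsilon$, take $g$ uniform on $[-\varepsilon,\varepsilon]$ and $M=C\varepsilon^N/p$. For the others, take $g(t)=(1+|t|)^{-2}/2$, with $M=C/p$ for regular cells and $M=C\varepsilon^2/p$ for the outer one. Call the resulting constant $\kappa_z$. It also serves for repeated freezings at $z$, for which $M=1$. If $I_z$ is the indicator of an exceptional label, then $\langle I\rangle\le C\varepsilon^2$ and $\langle\kappa I\rangle\le C\varepsilon$.

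A site $x$ is {\it good} if the labels within distance $R+1$ are compatible with some fields $h^*$ having two properties. First, the conclusion of Lemma 2 holds for $h^*$ at $x$, with $\zeta=\varepsilon\omega$, for both depths $k$ and $R$. Second, within distance $R$ of $x$,
\be\label{good}
|P\hat h^*|\le\varepsilon^2,\qquad PI\le C\varepsilon^2,\qquad P\ell^0\le C,\qquad P(\kappa I)\le C\varepsilon .
\ee
The actual fields have both properties with probability $1-e^{-cD}$, by Lemma 2 and McDiarmid's inequality. So a site is good with at least this probability.

The exchange field is small at a good site $x$. To see this, put
\be\label{subs}
\beta_z=b_z+h_z-h^*_z,\qquad u_z=S_z-\hat h^*_z
\ee
at regular sites of $V_1,\dots,V_R$. Put $\beta=b$ and $u=0$ at exceptional sites and at $x$. Equilibrium gives (iii), and Eq. (\ref{good}) gives (ii) with $\eta=C\varepsilon^2$. Hence $|b_x|\le C_1\varepsilon^2$, with $C_1\ge1$ independent of $\varepsilon$. If $x$ is also regular, its spin therefore lies in the cap
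\be\label{cap}
|S_x-\hat h_x^0|\le4C_1\varepsilon^2\ell^0_x ,
\ee
whose radius is $O(\varepsilon)$.

Call a site {\it free} if it is regular and all sites within distance $R$ of it are good. Put $L'=L+3R+1$. Within distance $L+R$ of the origin, confine the spin of every good regular site that is not free to its cap (\ref{cap}). This changes neither ground state. Its purpose is to prevent frozen spins from spoiling the bound on $b$. We condition on the labels and consider all pairs of copies obtained by applying Lemma 1 repeatedly at {\it nonfree} sites.

In each such copy, $|b_x|\le C\varepsilon^2$ at every free site $x$ within distance $L$ of the origin. Indeed, every regular site within distance $R$ of $x$ is free or capped. At free sites, which are in equilibrium, use Eq. (\ref{subs}). At capped sites take $\beta=b$ and $u=0$. There $|S-\hat h^*|\le C\varepsilon^2\ell^0$, so Eq. (\ref{good}) again gives $\eta=C\varepsilon^2$, and Lemma 2 applies. Integrating $\chi$ between the Weiss fields of the two copies, we obtain at free sites
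\be\label{lin}
v_z=A_zd_z,\qquad\|A_z-\chi_z\|\le C\varepsilon\ell^0_z,\qquad\|A_z\|\le2\ell_z^0 .
\ee

We now expand $d_x=(Pv)_x$. At each free successor write $v_z=\chi_zd_z+(A_z-\chi_z)d_z$, and expand $d_z$ again in the first term only. Stop at $V_k$. The result is
\be\label{exp}
|d_x|\le\sum_{z\in V_k}\|X_{xz}\|\,|d_z|+\sum_{j=1}^k\ \sum_{z_1,\dots,z_j}(2D)^{-j}\ell^0_{z_1}\cdots\ell^0_{z_{j-1}}Y_{z_j} .
\ee
Here $X_{xz}=(2D)^{-k}\sum\chi_{z_1}\cdots\chi_{z_k}$, summed over paths from $x$ to $z_k=z$ with free $z_i\in V_i$. In the second term, $z_i\in V_i$ is free for $i<j$, and $z_j$ is any neighbor of $z_{j-1}$, with $z_0=x$. The last factor is $Y=C\varepsilon\ell^0|d|$ at a free successor, $Y=2\ell^0|d|$ at any other free site, and $Y=|v|$ at a nonfree site.

At a good site $x$,
\be\label{X}
\sum_z\|X_{xz}\|\le1/8+C\varepsilon .
\ee
To prove this, choose $\beta$ on $V_k$ with $|\beta|\le\omega$ and $|\sum_zX_{xz}\beta_z|\ge(\omega/N)\sum_z\|X_{xz}\|$. This is possible because the norm of a matrix is at most the sum of the lengths of its rows. Define $\beta$ on the lower levels by $\beta=T(\chi\beta)$, counting only free successors. Then $|\beta|\le\omega\varepsilon^{-k}$ and $|\beta_x|\ge|\sum_zX_{xz}\beta_z|$. Put $u=f(h^*,\beta)$ at free sites and $u=0$ elsewhere. At free sites,
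$$
|u-\chi\beta|\le C(|\beta|+\omega)|\beta|/\varepsilon^2\le C\varepsilon\omega .
$$
Lemma 2 gives $|\beta_x|\le C_0\mu^k\omega+C\varepsilon\omega$, which implies Eq. (\ref{X}).

Let ${\cal A}$ list, with multiplicity, the sites at which components have been frozen. Let $\Gamma_{\cal A}(x)$ be the supremum of $\langle|d_x|\rangle$ over the corresponding pairs of copies. We set $\Gamma_{\cal A}=0$ if there are no such pairs, in particular if a site occurs more than $N$ times. Average Eq. (\ref{exp}) and apply Lemma 1 to the terms $|v|$. This gives
\be\label{rec}
\Gamma_{\cal A}(x)\le\sum_{z\ {\rm free}}Q_{xz}\Gamma_{\cal A}(z)+\sum_{z\ {\rm nonfree}}Q_{xz}\Gamma_{{\cal A}+z}(z),
\ee
where the weights $Q_{xz}\ge0$ depend only on the labels near $x$. Call $x$ {\it clean} if all sites within distance $R+k$ of it are good. For small $\varepsilon$ and large $D$, the weights have three properties.

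(Q1) $Q\le K_1(P+\dots+P^k)$, with $K_1$ independent of $D$, because there are finitely many cells. We fix $K\ge1$ bounding all row sums of $Q$, as well as $\kappa_z$ and $2\ell^0_z$.

(Q2) If $x$ is good, $\sum_{z\ {\rm free}}Q_{xz}\le1/4$. This follows from Eqs. (\ref{good}) and (\ref{X}), since at most $2k$ of the $2D$ neighbors fail to be successors.

(Q3) If $x$ is clean, $\sum_zQ_{xz}\le1/2$. All nonfree endpoints are then exceptional, and Eq. (\ref{good}) bounds their total weight by $C\varepsilon$.

It remains to show that the unclean sites cannot stop the decay. Cleanness depends on the labels within a fixed distance $R'$, and it fails with a probability that vanishes as $D\to\infty$. Put $m_0=4R'+8$ and choose $m$ with $K^{m_0}2^{m_0-m}\le1/4$. Call $x$ {\it stable} if $\sum_z(Q^m)_{xz}\le1/2$.

Paths that occupy clean sites at the steps $m_0,\dots,m-1$ contribute at most $1/4$ to this sum, by (Q3). By (Q1), the other paths contribute at most a $D$-independent multiple of $\sum_{n=m_0}^{mk}(P^nU)_x$, where $U$ is the indicator of unclean sites. Each term has a vanishing mean. The Fourier representation bounds $(P^n)_{xz}$ by the $n$th absolute moment of $D^{-1}\sum_i\cos q_i$, which is $O(D^{-n/2})$. One label affects $O(D^{R'})$ values of $U$. In McDiarmid's inequality for $(P^nU)_x$ we thus have $\sum c_i^2=O(D^{2R'-n/2})=O(D^{-4})$. A site is therefore unstable with probability at most $e^{-cD^4}$.

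Call a site {\it dangerous} if it lies within distance $k$ of an unstable one. This event has probability at most $e^{-D^3}$ and depends on the labels within a fixed distance $R''$. We now use a covering argument of the kind familiar for greedy lattice animals \cite{CGGK}. Fix $\delta>0$, let $B$ be the volume of a ball of radius $2R''$, and put
$$
L_0=\lceil B/\delta\rceil,\qquad j=\lceil L/L_0\rceil .
$$
The length $L_0$ is polynomial in $D$, so a ball of this radius has volume ${\cal V}=e^{O(D\ln D)}$.

A path of length at most $L$ from the origin is covered by $j$ such balls, centered at every $L_0$th point of the path. There are at most ${\cal V}^j$ such coverings. If the path visits more than $\delta L$ distinct dangerous sites, then $j$ of them have mutual distances above $2R''$, and the corresponding events are independent. They can be chosen within the covering in at most $(e{\cal V})^j$ ways. The probability that such a path exists is thus at most
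\be\label{animal}
\big(e{\cal V}^2e^{-D^3}\big)^j\le e^{-jD^3/2}.
\ee

Suppose that no such path exists. Start from $\langle|v_0|\rangle$, using Eq. (\ref{L1}) or Eq. (\ref{lin}), and iterate Eq. (\ref{rec}) in $\lfloor L/mk\rfloor$ stages. A stage consists of $m$ steps if it begins at a stable site, and of one step otherwise. Every resulting history lies on a path of length at most $L$.

Call a step from an unstable site {\it costly} if it starts at a site that is not good or ends at a nonfree site. Such a step immediately follows or ends in an arrival at a dangerous nonfree site. Each arrival freezes a component, so there are at most $N$ arrivals per site. A contributing history therefore has at most $2N\delta L$ costly steps.

Multiply the weight of each costly step by $1/4K$. By (Q1), (Q2) and the definition of stability, every stage then has total weight at most $1/2$. Undoing this multiplication, using $\Gamma\le2$, and averaging over the labels, we find
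\be
\langle|v_0|\rangle\le2K(4K)^{2N\delta L}\,2^{-\lfloor L/mk\rfloor}+2e^{-jD^3/2}.
\ee
Choose $\delta$ so that $(4K)^{2N\delta}\le2^{1/(2mk)}$. The constants $K,m,k,R,\delta$ do not depend on $D$. With the largest $L$ allowed by $r>2L'$, Eq. (\ref{Gv}) gives Eq. (\ref{main}); bounded $r$ is covered by $|G|\le1$. This proves (a).

The same proof gives the second claim of (c). Eq. (\ref{resp}) holds with $\lambda=1/H$, and Lemma 2 does not require a density. The cells are now short arcs, none of them exceptional, and the spins stay on the unit circle. Only Lemma 1 must be replaced, and we do so by freezing the angle. At an uncapped site we use Eq. (\ref{xy}), multiplied by $1/p$. At a capped site we apply Eq. (\ref{var}) with $t$ in the cell and $c$ in the cap. Since $\cos(c-t)\ge1/2$ there, we again obtain Eq. (\ref{L1}) with $\kappa=C/p$.

Finally we prove (b). We use the spectral method that is standard for mean-field limits of pure models \cite{PT}. The function
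\be
\Phi(b)=\langle|h+b|\rangle-\langle|h|\rangle-|b|^2/2
\ee
has the Hessian $\lambda_0-1>0$ at the origin, so its maximum $\Phi_*$ is positive. The trial state $S_x=\widehat{h_x+b}$, with the maximizing $b$, has mean energy per site $\langle|h|\rangle+\Phi_*+|\langle S\rangle-b|^2/2$. So the ground state has at least $\langle|h|\rangle+\Phi_*$.

Let $\nu$ be the averaged spectral measure of $P$ in the ground state. It is the probability measure on $[-1,1]$ with moments $\int t^nd\nu=\sum_x(P^n)_{0x}G(x)$. Since the field energy per site is at most $\langle|h|\rangle$, we have $\int t\,d\nu\ge2\Phi_*$.

Now replace $P$ in the energy by $q(P)$, where $q(t)=t+t^2(1-t)/4\le1$. Let $\Pi$ project onto the eigenvalues of $P$ with $|t|>D^{-1/4}$, so that $q(P)\le\Pi+2D^{-1/4}$. If there are $\Omega$ sites, ${\rm tr}\,P^2=\Omega/2D$, and the rank of $\Pi$ is at most $\Omega D^{-1/2}$. Moreover,
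$$
\frac12\sum_xS_x\cdot(\Pi S)_x=\max_b\sum_x\big(b_x\cdot S_x-|b_x|^2/2\big),
$$
where $b$ lies in the range of $\Pi$ and $\sum|b_x|^2\le\Omega$. The modified energy of any state is therefore at most
$$
\Omega D^{-1/4}+\max_b\sum_x\big(|h_x+b_x|-|b_x|^2/2\big).
$$
By Eq. (\ref{SF}), replacing $|h_x+b_x|$ by its average changes the mean of this maximum by at most $C(\Omega\,{\rm rank}\,\Pi)^{1/2}$. The mean modified energy per site is thus at most $\langle|h|\rangle+\Phi_*+CD^{-1/4}$.

Applying this bound to the original ground state gives $\int t^2(1-t)d\nu\le CD^{-1/4}$. Since $|t^n-t|\le n|t|(1-t)$, the Cauchy--Schwarz inequality yields $\int t^nd\nu\ge2\Phi_*-CnD^{-1/8}$. With probability at least $1-n^2/D$, a random walk makes its first $n$ steps along different axes. By cubic symmetry,
\be
G(e_1+\dots+e_n)\ge2\Phi_*-CnD^{-1/8}-2n^2/D ,
\ee
which proves (b).

Several questions remain open. Statement (b) excludes a correlation length that stays bounded as $D\to\infty$, but it does not establish long-range order at a fixed $D$. The second term in Eq. (\ref{main}) comes from rare regions, and we have not shown that its decay rate can be made independent of $D$. At $N\ge3$, our proof needs some spread of the field amplitude, however small. For XY densities that are not decreasing, conditions (a) and (b) differ by a factor of two. Positive temperatures are not treated, and the existence of QLRO at weak disorder in three dimensions is beyond our method.

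In conclusion, in high dimensions a random field leaves only SRO as soon as mean-field theory predicts a paramagnet, for all the distributions with $N\ge3$ considered here and for the Gaussian XY model. No weaker condition can give the bound (\ref{main}). For the constant-amplitude XY model of a vortex glass, the rigorous region without QLRO is enlarged in every dimension.

\end{document}
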